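\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Li}{L_{\infty\omega}}
\newcommand{\Qcf}{Q^{\mathrm{cf}}_{\omega}}

\title{On the $\Delta$-closure of cardinality quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the $\Delta$-closure of $L(Q_1)$, the logic with the
quantifier ``there exist uncountably many'', is not finitely generated. In
fact, no extension of $L(Q_1)$ by Lindstr\"om quantifiers of bounded arity has
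the Souslin--Kleene property, even if infinite conjunctions are allowed. The
same holds for $L(Q_\alpha)$ whenever $\aleph_\alpha$ is not a strong limit.
The reason is that the statement ``an equivalence relation on $n$-tuples has at
least $\aleph_\alpha$ classes'' then needs quantifiers of arity exactly $n+1$,
while at strong limit cardinals binary quantifiers suffice for it. Under GCH we
also show that the $\Delta$-closure of cofinality logic is not finitely
generated.
\end{abstract}


\maketitle

\section{Introduction}

We show that the $\Delta$-closure of $L(Q_1)$ cannot be obtained by adding
finitely many Lindstr\"om quantifiers to first order logic. More strongly, there
is no $n$ for which it is contained in $\Li(\Q_n)$, the extension of $\Li$ by
\emph{all} quantifiers of arity at most $n$. The model classes responsible for
this are simple: with $n$-ary quantifiers one cannot say that an equivalence
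relation on $n$-tuples has uncountably many classes. The result is a theorem of
ZFC. Cardinal arithmetic nevertheless has a part in it. Our proof uses the
inequality $\aleph_1\le 2^{\aleph_0}$, and we show that for these model classes
an inequality of this kind is necessary.

The motivation is interpolation. The logic $L(Q_1)$ is countably compact and
axiomatizable \cite{Ke}, but a class can be projective in it, have a projective
complement, and still not be definable. The $\Delta$-operation of \cite{Ba} and
\cite{MSS} removes this defect in the least possible way, and it preserves
countable compactness and axiomatizability. The price is that the definition of
$\Delta(L(Q_1))$ is semantic. Finitely many generating quantifiers would give
this logic a syntax of the usual kind. For the background see \cite{BF} and
\cite{Va}.

Whether closures of this sort have finitely many generators is known as the
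\emph{finite generation problem}. It goes back to \cite{MSS} and is surveyed in
\cite{HL91} and \cite{HL95}. Hella \cite{He} introduced a back-and-forth method
for $\Li(\Q_n)$ and used it to show that no finitely generated extension of
$L(Q_1)$ has the Craig interpolation property. Hella and Luosto \cite{HL92}
proved that the Beth closure of $L(Q_\alpha)$ is contained in no $\Li(\Q_n)$ if
$\aleph_\alpha$ is regular and uncountable. Neither theorem decides the problem
for the $\Delta$-closure, where the two projective classes have to be
complementary among all structures. Caicedo \cite{Ca80,Ca90} proved that
$\Delta(L(Q_\alpha))$, $\alpha>0$, cannot be generated by monadic quantifiers,
nor by quantifiers from a much wider class, which however does not contain all
binary ones. As far as we know, the problem for $\Delta(L(Q_1))$ has remained
open.

Section 2 reviews the logics involved and Hella's back-and-forth criterion. It
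also describes the obstacle that a construction has to get around: binary
quantifiers can count the classes of an equivalence relation on $n$-tuples up to
one exponentiation. Section 3 is topological. For
$\omega\le\lambda<\mu\le2^\lambda$ we find a locally compact space with two
subsets, of sizes $\lambda$ and $\mu$, which look the same inside every compact
open set.

In Section 4 we turn this space into two $\Li(\Q_n)$-equivalent structures with
equivalence relations on $n$-tuples that have $\lambda$ and $\mu$ classes,
respectively. This solves the finite generation problem for
$\Delta(L(Q_\alpha))$ whenever $\aleph_\alpha$ is not a strong limit, and so for
every successor ordinal $\alpha$. In Section 5 we show that the lower bound on
arity is exact, and that the same classes give nothing at strong limit
cardinals. For uncountable strong limit $\aleph_\alpha$ we do not know whether
$\Delta(L(Q_\alpha))$ is finitely generated.

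In Section 6 we apply the structures of Section 4 to Shelah's fully compact
logic $L(\Qcf)$ \cite{Sh}, and show that its $\Delta$-closure is not contained
in any $\Li(\Q_n)$ either. Here, and only here, we need an assumption beyond
ZFC, namely a consequence of GCH.

\section{Basic concepts}

A \emph{quantifier} \cite{Li} is a class $Q$ of structures $(X,R_1,\dots,R_k)$
in a fixed finite relational vocabulary which is closed under isomorphisms. Its
\emph{arity} is the greatest of the arities of $R_1,\dots,R_k$. The formula
$Q\bar x_1\dots\bar x_k(\varphi_1,\dots,\varphi_k)$ holds in a structure with
domain $X$ if $X$, together with the relations that the formulas $\varphi_j$
define in the variables $\bar x_j$, is in $Q$. We write $L(Q^1,\dots,Q^m)$ for
first order logic with the quantifiers $Q^1,\dots,Q^m$, and $Q_\alpha$ for the
quantifier ``there exist at least $\aleph_\alpha$ many''. Throughout,
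$1\le n<\omega$, and $\Q_n$ is the collection of all quantifiers of arity at
most $n$. Formulas have finitely many free variables.

\begin{defn}
A logic is \emph{finitely generated} if it is equivalent to some
$L(Q^1,\dots,Q^m)$. It has \emph{bounded arity} if it is a sublogic of
$\Li(\Q_n)$ for some $n$.
\end{defn}

A finitely generated logic has bounded arity. This remains so if the generators
may be relativized, since relativization only adds a unary predicate.

A model class is \emph{projective} in a logic $L^*$ if it consists of the
reducts of the models of an $L^*$-sentence, which may contain new symbols and
new sorts. The classes definable in $\Delta(L^*)$ are the projective classes
with a projective complement. If all of them are definable in $L^*$, then $L^*$
has the \emph{Souslin--Kleene property}, also called $\Delta$-interpolation.

We need one half of Hella's characterization of $\Li(\Q_n)$-equivalence. Its
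proof is short, so we recall it.

\begin{fact}[\cite{He}]\label{hella}
Let $M_0$ and $M_1$ be relational structures and $\mathcal P$ a non-empty set of
finite partial isomorphisms from $M_0$ to $M_1$. Suppose that for every
$p\in\mathcal P$ there is a bijection $f\supseteq p$ from $M_0$ onto $M_1$ such
that $p\cup(f\restriction c)\in\mathcal P$ whenever $c\subseteq M_0$ and
$|c|\le n$. Then $M_0$ and $M_1$ satisfy the same sentences of $\Li(\Q_n)$.
\end{fact}

\begin{proof}
One shows by induction on formulas that every $p\in\mathcal P$ preserves truth
in both directions. Atomic formulas and connectives are immediate, and $\exists$
is a quantifier in $\Q_1$. Consider
$Q\bar x_1\dots\bar x_k(\varphi_1,\dots,\varphi_k)$, where $Q\in\Q_n$, with
parameters $\bar a$ from $\dom(p)$. Let $f$ be the bijection for $p$. Each
$\bar x_j$ has length at most $n$. By the induction hypothesis, $f$ therefore
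maps the relation defined by $\varphi_j(\bar x_j,\bar a)$ in $M_0$ onto the one
defined by $\varphi_j(\bar x_j,p(\bar a))$ in $M_1$. As $Q$ is closed under
isomorphisms, the claim follows.
\end{proof}

\begin{defn}
$E^n_\alpha$ is the class of structures $(X,E)$ such that $E\subseteq X^{2n}$ is
an equivalence relation on $X^n$ with at least $\aleph_\alpha$ classes.
\end{defn}

Thus $E^n_\alpha$ is a quantifier of arity $2n$. The class $E^1_1$ is
essentially Keisler's well-known counterexample to interpolation in $L(Q_1)$
(see \cite[Chapter II]{BF}), and the standard argument for it gives the next
lemma.

\begin{lemma}\label{delta}
$E^n_\alpha$ is definable in $\Delta(L(Q_\alpha))$, without the use of new
sorts.
\end{lemma}

\begin{proof}
Being an equivalence relation on $X^n$ is a first order property. Such a
relation has at least $\aleph_\alpha$ classes if and only if there are
$U\subseteq X$ with $|U|\ge\aleph_\alpha$ and a function $U\to X^n$ which takes
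distinct points to inequivalent tuples. It has fewer than $\aleph_\alpha$
classes if and only if there is $U\subseteq X$ with $|U|<\aleph_\alpha$ such
that every class meets $U^n$.
\end{proof}

One might expect that quantifiers of small arity can say nothing about the
number of classes when $n$ is large. This is not so. The argument below is an
infinite version of the one that Johnson \cite{Jo} used for uniform finiteness
in imaginary sorts.

\begin{lemma}\label{obstacle}
Fix $n$. For every infinite cardinal $\theta$ there is a sentence
$\sigma_\theta$ of $L(\Q_2)$ such that the following hold whenever $E$ is an
equivalence relation on $X^n$.
\begin{enumerate}
\item If $E$ has at most $\theta$ classes, then $(X,E)\models\sigma_{2^\theta}$.
\item If $(X,E)\models\sigma_\theta$, then $E$ has at most $\theta$ classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le n$ and $\bar a\in X^j$, let $S(\bar a)$ be the set of $E$-classes that
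contain a tuple beginning with $\bar a$. For $j<n$ let
\[
x\sim_{\bar a}y\iff S(\bar ax)=S(\bar ay).
\]
This is an equivalence relation on $X$, and it is first order definable,
uniformly in $\bar a$. Let $\sigma_\theta$ say that for all $j<n$ and
$\bar a\in X^j$ the relation $\sim_{\bar a}$ has at most $\theta$ classes. One
binary quantifier is enough for this.

Item (1) holds because each $S(\bar ax)$ is a set of $E$-classes. For (2), note
that $S(\bar a)$ is a singleton if $j=n$, and that
$S(\bar a)=\bigcup_{x\in X}S(\bar ax)$ if $j<n$. If $\sigma_\theta$ holds, this
union has at most $\theta$ different terms. Downward induction on $j$ gives
$|S(\bar a)|\le\theta$, and the case $j=0$ is (2).
\end{proof}

So if equivalence relations with $\lambda$ and $\mu$ classes,
$\omega\le\lambda<\mu$, are to be indistinguishable by binary quantifiers, then
$\mu\le 2^\lambda$. We will see that there is no other restriction.

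\section{Locally isomorphic sets}

A \emph{pair} is a topological space together with a subset of it. Pairs $(K,D)$
and $(K',D')$ are \emph{isomorphic} if some homeomorphism of $K$ onto $K'$ maps
$D$ onto $D'$. The product of the two pairs is $(K\times K',D\times D')$, and
their sum is formed by taking disjoint unions.

\begin{defn}
Let $Y$ be a Hausdorff space with a base of compact open sets. Sets
$C_0,C_1\subseteq Y$ are \emph{locally isomorphic} if
$(U,U\cap C_0)\cong(U,U\cap C_1)$ for every compact open $U\subseteq Y$.
\end{defn}

Locally isomorphic sets can differ in size. The following example is all that is
needed for $L(Q_1)$.

\begin{example}\label{psi}
Let $\mathcal A$ be an almost disjoint family of $\aleph_1$ infinite subsets of
$\omega$, and let $\Psi=\omega\cup\mathcal A$ be its Mr\'owka--Isbell space. The
points of $\omega$ are isolated, and the basic neighbourhoods of
$a\in\mathcal A$ are the sets $\{a\}\cup(a\setminus k)$, $k<\omega$. Let
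$D\subseteq2^\omega$ be countable and dense, and put
\[
Y=\Psi\times2^\omega,\qquad C_0=\omega\times D,\qquad C_1=\Psi\times D.
\]
Then $|C_0|=\aleph_0$ and $|C_1|=\aleph_1$. Compact subsets of $\Psi$ are
countable and metrizable. Hence a non-empty compact open $U\subseteq Y$ is a
Cantor set in which both $U\cap C_0$ and $U\cap C_1$ are countable and dense. By
the classical countable dense homogeneity of the Cantor set, a homeomorphism of
$U$ maps the first of these sets onto the second.
\end{example}

In general we replace $\Psi$ by a Cantor cube with one point removed. The place
of countable dense homogeneity is taken by absorption into an infinite product,
as in the Eilenberg swindle.

\begin{thm}\label{space}
Suppose $\omega\le\lambda<\mu\le2^\lambda$. There is a Hausdorff space $Y$ with
a base of compact open sets which has locally isomorphic subsets $C_0$ and $C_1$
with $|C_0|=\lambda$ and $|C_1|=\mu$.
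\end{thm}

\begin{proof}
Let $I$ be the power set of $\lambda$, and give $2^I$ the product topology. Let
$G$ be the set of $y\in2^I$ for which there is a finite $w\subseteq\lambda$ such
that $y(a)$ depends only on $a\cap w$. Then $|G|=\lambda$. Finitely many
distinct subsets of $\lambda$ have distinct traces on some finite set, so $G$ is
dense. (This is the dense set of the Hewitt--Marczewski--Pondiczery theorem.)
For $a\in I$ let $z_a\in2^I$ be the characteristic function of $\{a\}$, and let
$Z=\{z_a\mid a\in I\}$.

A \emph{box} is a set $N_s=\{y\in2^I\mid s\subseteq y\}$, where $s$ is a finite
partial function from $I$ to $2$ that takes the value $1$ somewhere. The boxes
are compact and form a base of $2^I\setminus\{\bar0\}$, where $\bar0$ is the
constant function $0$. A box contains at most one point of $Z$. Let $\mathcal T$
be the set of all pairs
\[
(N_s,N_s\cap G)\qquad\text{and}\qquad(N_s,N_s\cap(G\cup Z)),
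\]
where $N_s$ is a box. The second component of a pair in $\mathcal T$ is
non-empty and has size at most $\lambda$. The restriction of a pair in
$\mathcal T$ to a smaller box is again in $\mathcal T$.

\begin{claim}
The pairs in $\mathcal T$ have at most $\lambda$ isomorphism types.
\end{claim}

\begin{proof}
Let $\dom(s)=\{a_1,\dots,a_k\}$. Record $k$, the values $s(a_1),\dots,s(a_k)$,
and the sizes of the $2^k$ sets $b_1\cap\dots\cap b_k$, where each $b_j$ is
$a_j$ or $\lambda\setminus a_j$. There are at most $\lambda$ possible records.
If $s'$, with $\dom(s')=\{a_1',\dots,a_k'\}$, has the same record, then some
permutation of $\lambda$ maps $a_j$ onto $a_j'$ for every $j$. It induces a
permutation of $I$, and so a homeomorphism of $2^I$. This homeomorphism maps $G$
onto $G$, $Z$ onto $Z$, and $N_s$ onto $N_{s'}$.
\end{proof}

Let $\mathcal T_0\subseteq\mathcal T$ contain exactly one pair of each type. For
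$T=(K_T,D_T)\in\mathcal T_0$ choose $d_T\in D_T$. Let
$J=\mathcal T_0\times\omega$, and for $j=(T,m)\in J$ write $K_j,D_j,d_j$ for
$K_T,D_T,d_T$. Define
\[
K=\prod_{j\in J}K_j,\qquad
D=\Bigl\{x\in\prod_{j\in J}D_j\Bigm| x_j=d_j
\text{ for all but finitely many }j\Bigr\}.
\]
Then $1\le|D|\le\lambda$. Each $T\in\mathcal T_0$ occurs $\omega$ times as a
factor, always with the same base point. Renumbering the coordinates therefore
shows:
\begin{itemize}
\item[(a)] if finitely many indices are omitted from $J$, the resulting pair is
isomorphic to $(K,D)$;
\item[(b)] $T\times(K,D)\cong(K,D)$ for every $T\in\mathcal T$.
\end{itemize}

Choose $Z'\subseteq Z$ of size $\mu$. Let $B_0=G\setminus\{\bar0\}$ and
$B_1=B_0\cup Z'$, and put
\[
Y=(2^I\setminus\{\bar0\})\times K,\qquad C_0=B_0\times D,\qquad
C_1=B_1\times D.
\]
Then $|C_0|=\lambda$ and $|C_1|=\mu$. A \emph{cell} is a set
$N_s\times\prod_{j\in J}W_j$ such that $N_s$ is a box, each $W_j$ is a box
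contained in $K_j$, and $W_j=K_j$ for all but finitely many $j$. The cells are
compact and open, and they form a base of $Y$. It remains to prove the following.

\begin{claim}
If $U\subseteq Y$ is non-empty, compact and open, and $i<2$, then
$(U,U\cap C_i)\cong(K,D)$.
\end{claim}

\begin{proof}
First let $U=N_s\times\prod_jW_j$ be a cell. Since $N_s$ contains at most one
point of $Z$, we have $(N_s,N_s\cap B_i)\in\mathcal T$. Hence $(U,U\cap C_i)$ is
the product of finitely many pairs from $\mathcal T$ and a pair as in (a). By
(a) and (b) it is isomorphic to $(K,D)$.

Extending $s$ in the two possible ways to one more element of $I$ splits a cell
into two cells. So the sum of two copies of $(K,D)$ is isomorphic to $(K,D)$,
and the same follows for any positive finite number of copies.

A general $U$ is clopen in the compact space $2^I\times K$, which is a subspace
of $2^I\times(2^I)^J$. Thus, for points of $2^I\times K$, membership in $U$
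depends on finitely many of the two-valued coordinates. Fixing the values of
these coordinates divides $U$ into finitely many non-empty pieces. No point of
$U$ has $\bar 0$ as its first component, so every piece is a cell. Hence
$(U,U\cap C_i)$ is a sum of finitely many copies of $(K,D)$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

We will use local isomorphisms through the following notion.

\begin{defn}\label{patch}
Let $C_0,C_1\subseteq Y$ be locally isomorphic, and let $V$ be the set of compact
open subsets of $Y$. A \emph{patch} is a tuple $(U,h)$ such that $U\in V$, $h$ is
a homeomorphism of $Y$ onto itself, $h$ is the identity outside $U$, and
$h[U\cap C_0]=U\cap C_1$. Given a finite $F\subseteq V$, a patch $(U',h')$
\emph{extends $(U,h)$ over $F$} if
\begin{itemize}
\item[(i)] $U\cup\bigcup F\subseteq U'$,
\item[(ii)] $h'\restriction U=h\restriction U$,
\item[(iii)] $h'[v]=h[v]$ for all $v\in F$.
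\end{itemize}
\end{defn}

Note that $(\emptyset,\mathrm{id})$ is a patch, and that $h[U]=U$ for every patch
$(U,h)$.

\begin{lemma}\label{extend}
Every patch has an extension over every finite $F\subseteq V$.
\end{lemma}

\begin{proof}
Let $(U,h)$ be a patch and $U'=U\cup\bigcup F$. Divide $U'\setminus U$ into
finitely many compact open sets $W$, each of which is either contained in or
disjoint from any given $v\in F$. On each $W$ let $h'$ be an isomorphism from
$(W,W\cap C_0)$ to $(W,W\cap C_1)$, and elsewhere let $h'$ agree with $h$. All
the pieces are clopen, so $(U',h')$ is a patch. For $v\in F$ we have
$h'[v]=h[v\cap U]\cup(v\setminus U)=h[v]$.
\end{proof}

\section{Counting equivalence classes: the lower bound}

We can now state the main result. By the \emph{quotient} of a preorder $R$ we
mean the partial order obtained by identifying $a$ and $b$ when $R(a,b)$ and
$R(b,a)$ both hold. In this section only the size of the quotient matters. Its
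order will be used in Section 6.

\begin{thm}\label{main}
Suppose $\omega\le\lambda<\mu\le2^\lambda$ and $1\le n<\omega$. There are
structures $M_0=(X_0,R_0)$ and $M_1=(X_1,R_1)$ of cardinality $\mu$ such that:
\begin{enumerate}
\item $R_0$ is a preorder on $X_0^n$ with quotient isomorphic to
$([\lambda]^{<\omega},\subseteq)$;
\item $R_1$ is a preorder on $X_1^n$ with quotient isomorphic to
$([\mu]^{<\omega},\subseteq)$;
\item $M_0$ and $M_1$ satisfy the same sentences of $\Li(\Q_n)$.
\end{enumerate}
\end{thm}

The proof needs three definitions and two lemmas. Fix $n$, fix $Y$, $C_0$, $C_1$
as in Theorem \ref{space}, and let $V$ be as in Definition \ref{patch}.

The idea is to colour the $n$-element subsets of $X_i$ with finite subsets of
$C_i$, in such a way that all colours used at a given point lie inside one
compact open set. Once finitely many points have been chosen, a single patch
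controls the colours of all the sets that meet them. If $n$ further points are
added, at most one $n$-element set escapes this control, and Lemma \ref{extend}
takes care of it. As is usual with the method of \cite{He}, the bijections are
built together with the structures.

\begin{defn}
Let $i<2$. An \emph{$i$-system} is a triple $\mathcal X=(X,\ell,\chi)$, where
$\ell:X\to V$ and $\chi:[X]^n\to[C_i]^{<\omega}$ satisfy
\begin{equation}\label{inside}
\chi(e)\subseteq\ell(x)\qquad\text{whenever }x\in e\in[X]^n.
\end{equation}
We call $\ell(x)$ the \emph{label} of $x$ and $\chi(e)$ the \emph{colour} of $e$.
The size of $\mathcal X$ is $|X|$. An $i$-system $(X',\ell',\chi')$
\emph{extends} $\mathcal X$ if $X\subseteq X'$, $\ell\subseteq\ell'$ and
$\chi\subseteq\chi'$.
\end{defn}

For $c\subseteq X$ we write $\ell[c]$ for $\{\ell(x)\mid x\in c\}$. In the next
two definitions, $\mathcal X_i=(X_i,\ell_i,\chi_i)$ is an $i$-system for $i<2$.

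\begin{defn}
A patch $(U,h)$ \emph{supports} a finite partial injection $p$ from $X_0$ to
$X_1$ if
\begin{itemize}
\item[(S1)] $\ell_0(x)\subseteq U$ and $h[\ell_0(x)]=\ell_1(p(x))$ for all
$x\in\dom(p)$;
\item[(S2)] $h[\chi_0(e)]=\chi_1(p[e])$ for all $e\in[\dom(p)]^n$.
\end{itemize}
A \emph{position} is a finite partial injection that is supported by some patch.
\end{defn}

For each position $p$ we choose one patch $(U_p,h_p)$ that supports it.

\begin{defn}
Let $p$ be a position. A partial injection $f\supseteq p$ from $X_0$ to $X_1$,
not necessarily finite, is \emph{good for $p$} if
\begin{itemize}
\item[(G1)] $h_p[\ell_0(x)]=\ell_1(f(x))$ for all $x\in\dom(f)$;
\item[(G2)] for every $e\in[\dom(f)]^n$ there is an extension $(U,h)$ of
$(U_p,h_p)$ over $\ell_0[e]$ such that $h[\chi_0(e)]=\chi_1(f[e])$.
\end{itemize}
\end{defn}

By (S1) and (S2), $p$ itself is good for $p$, with $(U_p,h_p)$ as the witness in
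(G2). The union of an increasing sequence of maps that are good for $p$ is good
for $p$. The two definitions refer only to labels and colours inside the domain
and the range of the map. Hence they are not affected when the systems are
extended, provided that we keep the patches $(U_p,h_p)$ already chosen, as we
always will.

The definitions are also symmetric. Suppose we exchange the indices $0$ and $1$
and replace all the maps $h$, $p$, $f$ by their inverses. Since $h[U]=U$, patches
become patches, and an extension of $(U,h)$ over $F$ becomes an extension of
$(U,h^{-1})$ over $\{h[v]\mid v\in F\}$. Therefore supports become supports and
good maps become good maps.

\begin{lemma}\label{restrict}
Suppose $f$ is good for $p$, $c\subseteq\dom(f)$ and $|c|\le n$. Then
$q=p\cup(f\restriction c)$ is a position.
\end{lemma}

\begin{proof}
We choose an extension $(U,h)$ of $(U_p,h_p)$ over $\ell_0[c]$. If $|c|=n$, we
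take one given by (G2) for $e=c$. If $|c|<n$, we take any one, using Lemma
\ref{extend}. We show that $(U,h)$ supports $q$.

If $x\in\dom(p)$, then $\ell_0(x)\subseteq U_p\subseteq U$, and $h$ agrees with
$h_p$ on $U_p$. If $x\in c$, then $\ell_0(x)\subseteq U$ and
$h[\ell_0(x)]=h_p[\ell_0(x)]$ by Definition \ref{patch}. In both cases (S1)
follows from (G1).

Let $e\in[\dom(q)]^n$. If $e=c$, then (S2) holds by the choice of $h$. Otherwise
$e\not\subseteq c$, because $|c|\le n$, and so $e$ contains some $x\in\dom(p)$.
By (\ref{inside}),
\[
\chi_0(e)\subseteq\ell_0(x)\subseteq U_p.
\]
Let $(U',h')$ be given by (G2) for $e$. Both $h$ and $h'$ agree with $h_p$ on
$U_p$. Hence $h[\chi_0(e)]=h'[\chi_0(e)]=\chi_1(q[e])$.
\end{proof}

\begin{lemma}\label{step}
Suppose $\mathcal X_0$ and $\mathcal X_1$ have size at most $\mu$, $\mathcal P$
is the set of their positions, and $f_p$ is good for $p$ for each
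$p\in\mathcal P$. Then there are a $1$-system $\mathcal X_1'$ of size at most
$\mu$ extending $\mathcal X_1$, and maps $f_p'\supseteq f_p$ with domain $X_0$,
$p\in\mathcal P$, such that $f_p'$ is good for $p$ with respect to $\mathcal X_0$
and $\mathcal X_1'$.
\end{lemma}

\begin{proof}
For each $p\in\mathcal P$ and $x\in X_0\setminus\dom(f_p)$, add to $X_1$ a new
point $y_{p,x}$. All these points are to be distinct. Since
$|\mathcal P|\le\mu$, the resulting set $X_1'$ has size at most $\mu$. Extend
$f_p$ and $\ell_1$ by
\[
f_p'(x)=y_{p,x},\qquad\ell_1'(y_{p,x})=h_p[\ell_0(x)].
\]
Then $f_p'$ is an injection with domain $X_0$, and it satisfies (G1).

Next we define the colours. Sets in $[X_1]^n$ keep their colours. Suppose
$p\in\mathcal P$, $e\in[X_0]^n$ and $e\not\subseteq\dom(f_p)$. By Lemma
\ref{extend}, choose an extension $(U,h)$ of $(U_p,h_p)$ over $\ell_0[e]$, and let
\[
\chi_1'(f_p'[e])=h[\chi_0(e)].
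\]
The set $f_p'[e]$ contains a new point, and all its new points have $p$ as their
first index. So this set is not in $[X_1]^n$, and it determines first $p$ and
then $e$. Thus no set is given two colours. All remaining sets in $[X_1']^n$ get
the colour $\emptyset$.

We check that $(X_1',\ell_1',\chi_1')$ is a $1$-system. Only the sets $f_p'[e]$
of the previous paragraph need attention. Let $x\in e$. Then
$\chi_0(e)\subseteq\ell_0(x)\cap C_0\subseteq U\cap C_0$, so $h[\chi_0(e)]$ is a
finite subset of $C_1$. Moreover,
\[
h[\chi_0(e)]\subseteq h[\ell_0(x)]=h_p[\ell_0(x)]=\ell_1'(f_p'(x)),
\]
which is (\ref{inside}).

Finally, $f_p'$ satisfies (G2). For $e\subseteq\dom(f_p)$ this is because $f_p$
does, and for the other sets $e$ it is the definition of $\chi_1'$.
\end{proof}

By symmetry, we can instead extend $\mathcal X_0$ and obtain good maps
$f_p'\supseteq f_p$ with range $X_1$.

\begin{proof}[Proof of Theorem \ref{main}]
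For $i<2$ let $\mathcal X_i^0$ be the following $i$-system. Its domain is
$[C_i]^{<\omega}\times n$. The label of $(a,j)$ is some compact open set that
contains $a$. The colour of $\{a\}\times n$ is $a$, and all other colours are
$\emptyset$. Thus every element of $[C_i]^{<\omega}$ occurs as a colour. For each
position $p$ let $f_p^0=p$.

Suppose that we have systems $\mathcal X_0^k$ and $\mathcal X_1^k$ of size at
most $\mu$, with domains $X_0^k$ and $X_1^k$, and a good map $f_p^k$ for each of
their positions $p$. If $k$ is even, apply Lemma \ref{step}. If $k$ is odd, apply
its symmetric form. We get systems $\mathcal X_0^{k+1}$ and $\mathcal X_1^{k+1}$,
one of them unchanged, and good maps $f_p^{k+1}\supseteq f_p^k$ such that
\[
\dom(f_p^{k+1})=X_0^k\ \text{ if $k$ is even},\qquad
\rng(f_p^{k+1})=X_1^k\ \text{ if $k$ is odd}.
\]
For each position $p$ that first appears at stage $k+1$, choose $(U_p,h_p)$ and
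let $f_p^{k+1}=p$.

Let $(X_i,\ell_i,\chi_i)$ be the union of the systems $\mathcal X_i^k$,
$k<\omega$, and let $\mathcal P$ be the set of positions of these two systems.
The empty map is in $\mathcal P$. Every $p\in\mathcal P$ is finite, so it is a
position from some stage on. The union $f_p$ of the maps $f_p^k$ is then a
bijection from $X_0$ onto $X_1$ which is good for $p$. In particular
$|X_0|=|X_1|=\mu$.

For $\bar x\in X_i^n$ let $\chi_i(\bar x)$ be $\chi_i(\{x_1,\dots,x_n\})$ if the
entries of $\bar x$ are distinct, and $\emptyset$ otherwise. Define
\[
R_i(\bar x,\bar y)\iff\chi_i(\bar x)\subseteq\chi_i(\bar y).
\]
Since $\chi_i$ maps $X_i^n$ onto $[C_i]^{<\omega}$, items (1) and (2) hold. If
$p\in\mathcal P$, then $\chi_1(p(\bar x))=h_p[\chi_0(\bar x)]$ for all
$\bar x\in\dom(p)^n$, by (S2) and the injectivity of $p$. As $h_p$ is a
bijection, $p$ is a partial isomorphism from $M_0$ to $M_1$. By Lemma
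\ref{restrict}, the set $\mathcal P$ and the bijections $f_p$ satisfy the
assumptions of Fact \ref{hella}. This gives (3).
\end{proof}

\begin{cor}\label{lower}
Suppose $\aleph_\alpha$ is uncountable and not a strong limit. Then $E^n_\alpha$
is not definable in $\Li(\Q_n)$, not even on structures of cardinality
$\aleph_\alpha$.
\end{cor}

\begin{proof}
There is an infinite $\lambda$ with $\lambda<\aleph_\alpha\le2^\lambda$. Apply
Theorem \ref{main} with $\mu=\aleph_\alpha$. The formula
$R(\bar x,\bar y)\wedge R(\bar y,\bar x)$ defines an equivalence relation on
$n$-tuples with $\lambda$ classes in $M_0$ and with $\aleph_\alpha$ classes in
$M_1$. Substituting it into a definition of $E^n_\alpha$ would give a sentence of
$\Li(\Q_n)$ that distinguishes $M_0$ from $M_1$.
\end{proof}

\begin{cor}\label{solution}
Suppose $\aleph_\alpha$ is uncountable and not a strong limit. Then
$\Delta(L(Q_\alpha))$ does not have bounded arity, and no logic of bounded arity
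extending $L(Q_\alpha)$ has the Souslin--Kleene property. In particular,
$\Delta(L(Q_1))$ is not finitely generated.
\end{cor}

\begin{proof}
By Lemma \ref{delta}, all the classes $E^n_\alpha$ are definable in
$\Delta(L(Q_\alpha))$, and hence in every extension of $L(Q_\alpha)$ with the
Souslin--Kleene property. Now use Corollary \ref{lower}.
\end{proof}

Lemma \ref{delta} does not use new sorts. So the corollary also holds for the
smaller closure in which only new relations on the given domain are allowed.

\section{Counting equivalence classes: the upper bound}

We show that neither the arity nor the assumption on $\aleph_\alpha$ in
Corollary \ref{lower} can be improved. The sets $S(\bar a)$ and the relations
$\sim_{\bar a}$ are those from the proof of Lemma \ref{obstacle}.

\begin{lemma}\label{upper}
$E^n_\alpha$ is definable in $\Li(\Q_{n+1})$. If $\aleph_\alpha$ is regular, then
it is definable in $L(\Q_{n+1})$.
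\end{lemma}

\begin{proof}
If $\aleph_\alpha$ is singular, then $E^n_\alpha$ is the intersection of the
classes $E^n_{\beta+1}$, $\beta<\alpha$. So we may assume that $\aleph_\alpha$ is
regular. We use induction on $n$. For $n=1$ there is nothing to prove, since
$E^1_\alpha\in\Q_2$.

Let $n>1$ and let $E$ be an equivalence relation on $X^n$. Let $T(\bar y,x)$ say
that the class of $\bar y$ is in $S(x)$. This is a first order definable relation
of arity $n+1$. Each section $T_{\bar y}=\{x\mid T(\bar y,x)\}$ is non-empty and
depends only on the class of $\bar y$. We claim that $E$ has fewer than
$\aleph_\alpha$ classes if and only if
\begin{itemize}
\item[(a)] there are fewer than $\aleph_\alpha$ different sets $T_{\bar y}$, and
\item[(b)] $|S(x)|<\aleph_\alpha$ for every $x\in X$.
\end{itemize}
The conditions are clearly necessary. Conversely, pick one point $x$ from each of
the different sets $T_{\bar y}$. Every class belongs to $S(x)$ for one of these
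points, so (a), (b) and regularity give the claim.

Condition (a) is expressed by applying a quantifier of arity $n+1$ to $T$. As to
(b), $|S(x)|$ is the number of classes of the equivalence relation
$E(x\bar u,x\bar v)$ on $(n-1)$-tuples, so the induction hypothesis applies.
\end{proof}

\begin{thm}\label{dichotomy}
Let $\alpha>0$.
\begin{enumerate}
\item If $\aleph_\alpha$ is not a strong limit, then $n+1$ is the least $m$ such
that $E^n_\alpha$ is definable in $\Li(\Q_m)$. Moreover,
\[
L(E^1_\alpha)<L(E^2_\alpha)<L(E^3_\alpha)<\cdots.
\]
\item If $\aleph_\alpha$ is a strong limit, then every $E^n_\alpha$ is definable
in $\Li(\Q_2)$. If $\aleph_\alpha$ is strongly inaccessible, then every
$E^n_\alpha$ is definable in $L(E^1_\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first statement is Corollary \ref{lower} together with Lemma
\ref{upper}. Adding a dummy coordinate shows that
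$L(E^n_\alpha)\le L(E^{n+1}_\alpha)$. The inclusion is proper, because the first
of these logics is contained in $\Li(\Q_{n+1})$ and the second is not.

(2) By Lemma \ref{obstacle}, an equivalence relation $E$ on $X^n$ has fewer than
$\aleph_\alpha$ classes if and only if $(X,E)$ satisfies
$\bigvee_{\omega\le\theta<\aleph_\alpha}\sigma_\theta$. Suppose that
$\aleph_\alpha$ is also regular. If $E$ has fewer than $\aleph_\alpha$ classes,
then so has every $\sim_{\bar a}$, as $\aleph_\alpha$ is a strong limit. The
converse follows from regularity, by the downward induction in the proof of Lemma
\ref{obstacle}. The condition on the relations $\sim_{\bar a}$ is expressible in
$L(E^1_\alpha)$.
\end{proof}

\section{The cofinality quantifier}

The formula $\Qcf xy\,\varphi$ says that $\varphi$ defines a linear order of
cofinality $\omega$. The logic $L(\Qcf)$ is fully compact \cite{Sh}, and so is
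its $\Delta$-closure \cite{MSS}. Hence this closure does not contain $L(Q_1)$,
and Corollary \ref{solution} does not apply to it. However, the two preorders of
Theorem \ref{main} differ in cofinality as well as in size. We make use of this
under the following consequence of GCH:
\begin{equation}\label{hyp}
\text{every singular cardinal of cofinality $\omega$ is a strong limit.}
\end{equation}

\begin{thm}\label{cof}
Assume \textup{(\ref{hyp})}. Then $\Delta(L(\Qcf))$ does not have bounded arity.
In particular, it is not finitely generated.
\end{thm}

We first need a lemma on directed sets. Facts of this kind go back to Isbell's
work on cofinal types \cite{Is}. The cofinality of a preorder is the least size
of a cofinal subset.

\begin{lemma}\label{directed}
Assume \textup{(\ref{hyp})}. A directed preorder $P$ has uncountable cofinality
if and only if there is a monotone map from $P$ onto a cofinal subset of a linear
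order of uncountable cofinality.
\end{lemma}

\begin{proof}
Such a map takes cofinal sets to cofinal sets, so its existence implies that $P$
has uncountable cofinality. We prove the converse by induction on the cofinality
$\theta$ of $P$. Let $\{p_\xi\mid\xi<\theta\}$ be cofinal in $P$.

{\bf Case $\cf(\theta)>\omega$.} The map $p\mapsto\min\{\xi\mid p\le p_\xi\}$ is
monotone. Its range is unbounded in $\theta$, since no set of size less than
$\theta$ is cofinal in $P$.

{\bf Case $\cf(\theta)=\omega$.} Say that $W\subseteq P$ dominates $A\subseteq P$
if every element of $A$ is below an element of $W$. The set
$\{p_\xi\mid\xi<\theta\}$ is a countable union of sets of size less than
$\theta$. As $\theta$ is uncountable, one of these sets, call it $A$, is not
dominated by a countable set. Let $r(p)=\{a\in A\mid a\le p\}$, and order
$P'=r[P]$ by inclusion. Then $r$ is monotone and $P'$ is directed. By
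(\ref{hyp}), $|P'|\le2^{|A|}<\theta$. If $r[W]$ is cofinal in $P'$, then $W$
dominates $A$, because $a\in r(a)$ for $a\in A$. So the cofinality of $P'$ is
uncountable and less than $\theta$. Apply the induction hypothesis to $P'$ and
compose the resulting map with $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cof}]
Let $\mathcal D_n$ be the class of structures $(X,R)$ such that $R$ is a directed
preorder on $X^n$ of cofinality at most $\omega$. Being a directed preorder is a
first order property. A directed preorder has cofinality at most $\omega$ if and
only if there is a monotone map from a linear order of cofinality $\omega$ onto a
cofinal subset of it. Placing the linear order in a new sort, we see that
$\mathcal D_n$ is projective in $L(\Qcf)$. A non-empty linear order has
uncountable cofinality if and only if it has no last element and its cofinality
is not $\omega$. So by Lemma \ref{directed} the complement of $\mathcal D_n$ is
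projective too.

Apply Theorem \ref{main} with $\lambda=\aleph_0$ and $\mu=\aleph_1$. The directed
order $[\omega]^{<\omega}$ is countable, while $[\omega_1]^{<\omega}$ has no
countable cofinal subset. Thus $M_0\in\mathcal D_n$ and $M_1\notin\mathcal D_n$.
Hence $\mathcal D_n$ is definable in $\Delta(L(\Qcf))$ but not in $\Li(\Q_n)$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Suppose $\aleph_\alpha$ is an uncountable strong limit cardinal. Is
$\Delta(L(Q_\alpha))$ finitely generated? Is it contained in $\Li(\Q_2)$?
\item Can Theorem \ref{cof} be proved in ZFC?
\item Is there a finitely generated proper extension of first order logic which
is closed under relativization and has the Souslin--Kleene property?
\end{enumerate}

\end{document}
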